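\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Optimal $L_p$ Rogers--Shephard inequalities]
{Optimal $L_p$ Rogers--Shephard Inequalities for Centrally Symmetric Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest volume of the Firey sum $K\oplus_p(-K)$ is determined, together with all
extremizers, among centrally symmetric convex bodies $K\subset\R^n$ that have a given volume and
contain the origin. This settles in every dimension a problem that Fradelizi, Manui, Meyer
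and Ndiaye (arXiv:2607.03582) solved in the plane and for zonoids. The sharp bound is also
found for Firey sums of up to $n+1$ translates of an arbitrary convex body.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Take the cube $Q=[0,1]^n$, which has a center of symmetry but has the origin as a vertex.
Two origin-symmetric bodies are classically attached to it: the difference body
$Q-Q$, of volume $2^n$, and the convex hull of $Q\cup(-Q)$, of volume $n+1$. They are the
cases $p=1$ and $p=\infty$ of Firey's sum $Q\oplus_p(-Q)$ \cite{Fir62}, whose support
function is the $\ell_p$-norm of the pair $(h_Q,h_{-Q})$. For $1<p\le\infty$ and $1/p+1/q=1$,
formula \eqref{eq:union} below gives
\[
Q\oplus_p(-Q)=\big\{x\in\R^n:\ \|x_+\|_\infty^q+\|x_-\|_\infty^q\le 1\big\},
\]
where $x_+$ and $x_-$ are the positive and negative parts of $x$. The volume of this body, multiplied by
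$\Gamma(1+n/q)$, is the integral of $\exp(-\|x_+\|_\infty^q-\|x_-\|_\infty^q)$. Integrating
over each orthant, one finds that the volume is
\begin{equation}\label{eq:const}
C_{n,p}:=\sum_{j=0}^n\binom nj\,
\frac{\Gamma\big(1+\frac jq\big)\,\Gamma\big(1+\frac{n-j}q\big)}{\Gamma\big(1+\frac nq\big)} .
\end{equation}

How large can the ratio $|K\oplus_p(-K)|/|K|$ be for other convex bodies $K$ containing the origin,
where $|\cdot|$ is volume? The question has been studied in two classes. In the class of all convex
bodies, the answer is given by a simplex with a vertex at the origin. This is due to Rogers and Shephard
for $p=1$ and $p=\infty$ \cite{RS57,RS58a}. For intermediate $p$ it is due to Bianchini and Colesanti
\cite{BC08} in the plane, and to Kotrbat\'y and Mouamine \cite{KM26} in every dimension, through their
proof of Godbersen's conjecture.

The second class consists of the bodies that, like $Q$, are symmetric about some point. Here one
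expects the cube to replace the simplex, so that
\begin{equation}\label{eq:main}
|K\oplus_p(-K)|\le C_{n,p}\,|K| .
\end{equation}
The case $p=1$ is trivial, and the case $p=\infty$ is again a theorem of Rogers and Shephard \cite{RS58b}.
For $1<p<\infty$, Fradelizi, Manui, Meyer and Ndiaye \cite{FMMN26} used shadow systems to prove that
parallelotopes with a vertex at the origin are maximizers among asymmetric $L_1$-zonoids.
This gives \eqref{eq:main} in the plane. For $n\ge3$ zonoids are not dense among centrally symmetric
bodies, and the problem was left open.

Our first result, Theorem~\ref{thm:main}, proves \eqref{eq:main} for all $n$ and $p$ and identifies the
cases of equality. For $n\geq3$ there are many more of these than the parallelotopes: they are the order
intervals of arbitrary convex cones. The proof is elementary. It uses symmetry only to view $-K$ as
a translate of $K$, and it gives a finer estimate (Theorem~\ref{thm:two}) for two translates of any convex body.

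Seen in this way, the problem makes sense for more than two summands. We solve it for up to
$n+1$ translates (Theorem~\ref{thm:many}). The Firey sum is then a union of homothets of $K$, and the
bound follows from a principle (Theorem~\ref{thm:compare}) that compares any such union with the
corresponding union for a simplex. This principle is proved by commutative algebra, and it gives a
second, independent proof of \eqref{eq:main}.

\section{The optimal bound for centrally symmetric bodies}
\label{sec:two}

Throughout, $n\ge2$, $1<p\le\infty$ and $1/p+1/q=1$. A convex body is a compact convex set with
nonempty interior, $h_K$ is the support function of $K$, and cones have their apex at the origin.

\begin{defn}
The {\it Firey sum} $K_1\oplus_p\cdots\oplus_pK_m$ of compact convex sets containing the origin is the
compact convex set with support function $\|(h_{K_1},\dots,h_{K_m})\|_p$.
\end{defn}

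Put $B_m=\{s\in[0,\infty)^m:\|s\|_q\le1\}$. We will use the known representation (see \cite{LYZ12})
\begin{equation}\label{eq:union}
K_1\oplus_p\cdots\oplus_pK_m=\bigcup_{s\in B_m}(s_1K_1+\dots+s_mK_m).
\end{equation}
Indeed, the union is compact and convex because $B_m$ and the $K_i$ are, and it has the required support
function by the duality between $\ell_p$ and $\ell_q$.

\begin{defn}
Let $a,b$ be distinct points of a convex body $K\subset\R^n$, and let $P$ be the orthogonal projection
of $K$ onto $(b-a)^\perp$. We set
\[
\tau(K;a,b)=\frac1n\,\|b-a\|_2\,|P|,
\]
where $|P|$ is the $(n-1)$-dimensional volume, and we set $\tau(K;a,a)=0$. We call $K$ a {\it spindle
with apices $a,b$} if $K=(a+C)\cap(b+C')$ for some closed convex cones $C$ and $C'$.
\end{defn}

Here is the solution of the problem described in Section~\ref{sec:intro}.

\begin{thm}\label{thm:main}
Let $K\subset\R^n$ be a convex body that contains the origin and satisfies $K=x-K$ for some $x\in\R^n$. Then
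\[
|K\oplus_p(-K)|\le C_{n,p}\,|K| .
\]
Equality holds if and only if $K=C\cap(x-C)$ for some closed convex cone $C$.
\end{thm}

\begin{rem}
The extremizers do not depend on $p$. They include:
\begin{enumerate}
\item parallelotopes with a vertex at the origin, which come from simplicial cones and are the only
extremizers when $n=2$;
\item centrally symmetric double cones with an apex at the origin, such as a cross-polytope with a vertex at the origin;
\item the set of real symmetric matrices of a given size with spectrum in $[0,1]$.
\end{enumerate}
\end{rem}

Two lemmas prepare the proof. The first concerns the perspective $(y,\alpha)\mapsto\alpha u(y/\alpha)$ of
a concave function $u$. The perspective is jointly concave (see \cite[p.~35]{Roc70} or
\cite[Lemma~2.8]{FMW16}) and homogeneous of degree one, hence superadditive. We need only the following
instance of this.

\begin{lem}\label{lem:persp}
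Let $u$ be a real-valued concave function on a convex set $P$ containing the origin. If $0<\alpha\le A$ and
$y\in\alpha P$, then
\[
\alpha\,u(y/\alpha)+(A-\alpha)\,u(0)\le A\,u(y/A),
\]
with equality if $u$ is affine on the segment $[0,y/\alpha]$.
\end{lem}

\begin{proof}
The point $y/A$ is the convex combination of $y/\alpha$ and $0$ with weights $\alpha/A$ and $1-\alpha/A$.
\end{proof}

The next two proofs use the same coordinates. Given distinct $a,b\in K$, we apply a
similarity to $K$, $a$ and $b$ so that $a=-e_n$ and $b=e_n$. This does not affect the statements to be proved. Then
\begin{equation}\label{eq:coords}
K=\{(y,z)\in P\times\R:\ -v(y)\le z\le u(y)\},\qquad u(0)\ge1,\quad v(0)\ge1,
\end{equation}
where $P\subset\R^{n-1}$ is a convex body containing the origin, possibly on its boundary. The functions
$u$ and $v$ are concave and upper semicontinuous, so they are continuous on each closed segment in $P$.
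We write $\ell=u+v\ge0$ for the chord length, and note that $\tau(K;a,b)=2|P|/n$.

Let $\gamma(y)=\inf\{\alpha>0:y\in\alpha P\}\in[0,\infty]$. For $\alpha>0$ we have
$\{\gamma\le\alpha\}=\alpha P$, and therefore
\begin{equation}\label{eq:polar}
\int_{AP}F(\gamma(y))\,dy=(n-1)\,|P|\int_0^AF(r)\,r^{n-2}\,dr
\end{equation}
for every $A>0$ and every bounded measurable $F$.

The second lemma is essentially due to Rogers and Shephard \cite{RS58b}, who call the extremal bodies
pseudo-double-pyramids. We prove it in the form that we need.

\begin{lem}\label{lem:spindle}
If $a,b$ are distinct points of a convex body $K$, then $\tau(K;a,b)\le|K|$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tau(K;a,b)=|K|$;
\item[(ii)] every closed half-plane that is bounded by the line through $a,b$ and meets $\inte K$
intersects $K$ in a triangle with side $[a,b]$;
\item[(iii)] $K$ is a spindle with apices $a,b$.
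\end{enumerate}
In (iii), the cones may be taken to be the closed cones generated by $K-a$ and $K-b$.
\end{lem}

\begin{proof}
A point $y\in P\setminus\{0\}$ is the convex combination of $y/\gamma(y)\in P$ and $0$ with weights
$\gamma(y)$ and $1-\gamma(y)$. Since $\ell$ is concave and nonnegative with $\ell(0)\ge2$,
\begin{equation}\label{eq:chord}
\ell(y)\ge2\,(1-\gamma(y)),\qquad y\in P.
\end{equation}
Integrating by \eqref{eq:polar} gives $|K|\ge2|P|/n=\tau(K;a,b)$.

Assume (i). Both sides of \eqref{eq:chord} are continuous on $\inte P$, so they agree there.
A half-plane as in (ii) has the form
\[
H_w=\{(\lambda w,z):\lambda\ge0,\ z\in\R\},\qquad\gamma(w)=1,
\]
where the open segment from $0$ to $w$ lies in $\inte P$. Thus $\ell(\lambda w)=2(1-\lambda)$ for
$0<\lambda<1$, and by continuity for $0\le\lambda\le1$. Two concave functions with an affine sum are affine.
So $u$ and $v$ are affine on $[0,w]$, with $u(0)=v(0)=1$ and $\ell(w)=0$. This is (ii).

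Assume (ii). Let $C$ and $C'$ be the closed cones generated by $K-a$ and $K-b$, and put
$K'=(a+C)\cap(b+C')\supset K$. Let $\xi$ be an interior point of $K'$ off the line through $a,b$, and let
$H$ be the half-plane bounded by this line that contains $\xi$. The rays from $a$ and from $b$ through $\xi$
both meet $\inte K$. Hence $K\cap H$ is a triangle with side $[a,b]$, and $\xi$ lies in its angles at $a$
and at $b$. It follows that $\xi\in K$. Such points $\xi$ are dense in $K'$, so $K'=K$.

Finally, assume (iii). Since $a,b\in K$, we have $e_n\in C$ and $-e_n\in C'$. Since $K$ is bounded,
$C\cap C'=\{0\}$, so $-e_n\notin C$ and $e_n\notin C'$. If $\gamma(w)=1$, then $K\cap H_w$ contains a
point off the vertical axis. Consequently there are real numbers $k,k'$ such that $C\cap H_w$ is
given by $z\ge k\lambda$ and $C'\cap H_w$ by $z\le k'\lambda$. Thus
\[
K\cap H_w=\{(\lambda w,z):\ \lambda\ge0,\ -1+k\lambda\le z\le1+k'\lambda\}.
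\]
This set projects onto $[0,w]$, which forces $k-k'=2$. So \eqref{eq:chord} is an equality throughout $P$,
and (i) follows.
\end{proof}

The main step is an estimate in which no symmetry is assumed.

\begin{thm}\label{thm:two}
We have $C_{n,p}>2^{n/p}$. For every convex body $K\subset\R^n$ and all $a,b\in K$,
\begin{equation}\label{eq:two}
|(K-a)\oplus_p(K-b)|\le2^{n/p}\,|K|+\big(C_{n,p}-2^{n/p}\big)\,\tau(K;a,b).
\end{equation}
In particular, the left side is at most $C_{n,p}|K|$, with equality if and only if $a\ne b$ and $K$ is a
spindle with apices $a,b$.
\end{thm}

\begin{proof}
Put $A=2^{1/p}$ and $D=(K-a)\oplus_p(K-b)$. If $a=b$, then $D=A(K-a)$ and \eqref{eq:two} is an equality.
Otherwise we use the coordinates \eqref{eq:coords}. By \eqref{eq:union},
\[
D=\bigcup_{(s,t)\in B_2}\big((s+t)K+(s-t)e_n\big).
\]
The maximum of $s+t$ on $B_2$ is $A$, attained at $s=t=A/2$. Hence $D$ projects onto $AP$. For $0\le r\le A$, define
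\[
\sigma(r)=\max\{s:\ (s,t)\in B_2,\ s+t\ge r\}.
\]
By the symmetry of $B_2$, this is also the maximum of $t$ over the same set.

Fix $y\in AP\setminus\{0\}$. The member of the union indexed by $(s,t)$ meets the vertical line over $y$
exactly when $\alpha:=s+t\ge\gamma(y)$. In that case it meets the line in the interval
\[
\big[-\alpha v(y/\alpha)+s-t,\ \ \alpha u(y/\alpha)+s-t\big].
\]
Lemma~\ref{lem:persp} and the inequalities $u(0),v(0)\ge1$ give
\begin{equation}\label{eq:ends}
\begin{split}
\alpha u(y/\alpha)+s-t&\le Au(y/A)-A+2s,\\
\alpha v(y/\alpha)-s+t&\le Av(y/A)-A+2t.
\end{split}
\end{equation}
We maximize each line separately over the admissible pairs $(s,t)$ and add the results. This shows that
the chord of $D$ over $y$ has length at most
\begin{equation}\label{eq:length}
A\,\ell(y/A)+4\sigma(\gamma(y))-2A .
\end{equation}
Integrating over $AP$ by \eqref{eq:polar}, we obtain
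\begin{equation}\label{eq:kappa}
|D|\le A^n|K|+\kappa\,\tau(K;a,b),\qquad
\kappa:=n(n-1)\int_0^A\big(2\sigma(r)-A\big)\,r^{n-2}\,dr .
\end{equation}
The number $\kappa$ depends only on $n$ and $p$. It is positive, because $\sigma\ge A/2$ on $[0,A]$ and
$\sigma=1>A/2$ on $[0,1]$.

Suppose now that $K$ is a spindle with apices $a,b$. By Lemma~\ref{lem:spindle}(ii), we have $u(0)=v(0)=1$, and
$u,v$ are affine on $[0,y/\gamma(y)]$ for every nonzero $y\in\inte(AP)$. For such $y$, both inequalities in
\eqref{eq:ends} are equalities. Since $D$ is convex, its chord over $y$ then has length exactly
\eqref{eq:length}. Hence \eqref{eq:kappa} is an equality, and $|D|=(A^n+\kappa)|K|$.

The cube $Q$ is a spindle with apices $0$ and $(1,\dots,1)$, and for these data $D=Q\oplus_p(-Q)$.
Comparison with \eqref{eq:const} gives $A^n+\kappa=C_{n,p}$. This proves that $C_{n,p}>2^{n/p}$, and
turns \eqref{eq:kappa} into \eqref{eq:two}.

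Since $\tau(K;a,b)\le|K|$, we get $|D|\le C_{n,p}|K|$, and we have seen that spindles give equality.
Conversely, since $\kappa>0$, equality forces $\tau(K;a,b)=|K|$. Then $a\neq b$, and $K$ is a spindle by
Lemma~\ref{lem:spindle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $0$ and $x$ belong to $K$, and $K-x=-K$. The inequality is therefore Theorem~\ref{thm:two} with $a=0$
and $b=x$. If equality holds, then $K$ is a spindle with apices $0,x$. If $C$ is the closed cone generated by $K$,
then $K-x$ generates $-C$, and the last assertion of Lemma~\ref{lem:spindle} gives $K=C\cap(x-C)$.
Conversely, suppose that $K=C\cap(x-C)$. Then $x\ne0$, since $K$ is not a linear subspace. So $K$ is a spindle
with apices $0,x$, and equality holds.
\end{proof}

Inequality \eqref{eq:two} also quantifies the deficit. The Steiner symmetral of $K$ in the direction $b-a$
contains a double cone over $P$ of volume $\tau(K;a,b)$. The deficit $C_{n,p}|K|-|D|$ is at least
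$C_{n,p}-2^{n/p}$ times the volume of the part of the symmetral outside this double cone.

\section{A general comparison principle}
\label{sec:gen}

This section bounds the volume of a union of homothets of a convex body. Firey sums play no role in it, and
the union need not be convex.

Let $K\subset\R^n$ be a convex body with marked points $a_1,\dots,a_{n+1}\in K$, not necessarily distinct.
For $s\in\R^{n+1}$ write $\bar s=s_1+\dots+s_{n+1}$, and let $\Omega=\{s\in\R^{n+1}:\bar s\ge0\}$. For
$s\in\Omega$ and $M\subset\Omega$, put
\[
K_s=\bar s\,K-\sum_{i=1}^{n+1}s_ia_i,\qquad K_M=\bigcup_{s\in M}K_s .
\]
If $M$ is compact, so is $K_M$. If $s\le s'$ coordinatewise, then
\begin{equation}\label{eq:mono}
K_{s'}=K_s+\sum_i(s_i'-s_i)(K-a_i)\supset K_s .
\end{equation}
The ratio $|K_M|/|K|$ is unchanged when an invertible affine map is applied to $K$ and its marked points.
An $n$-dimensional simplex $\Delta$ will always be marked by its $n+1$ vertices, so that $|\Delta_M|/|\Delta|$
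depends only on $M$.

\begin{thm}\label{thm:compare}
For every convex body $K\subset\R^n$, every choice of marked points, and every compact set $M\subset\Omega$,
\[
\frac{|K_M|}{|K|}\le\frac{|\Delta_M|}{|\Delta|}.
\]
\end{thm}

We first count lattice points. Let $K$ be an $n$-dimensional polytope with vertices in $\Z^n$. Its Ehrhart
ring is the graded algebra $R=\bigoplus_{d\ge0}R_d$, where $R_d$ is the complex span of the Laurent monomials
$X^zT^d$ with $z\in dK\cap\Z^n$. We use the following standard form of a theorem of Hochster \cite{Hoc72};
see also \cite[Section~6.3]{BH98}.

\begin{thm}[\cite{Hoc72}]\label{thm:hochster}
For all $(f_1,\dots,f_{n+1})$ in a nonempty Zariski open subset of $R_1^{\,n+1}$, the elements $f_i$ are
algebraically independent, and $R$ is a free module over $\CC[f_1,\dots,f_{n+1}]$ with a basis of $n!\,|K|$
homogeneous elements.
\end{thm}

To see how this form arises, recall that $R$ is a normal affine semigroup ring of dimension $n+1$, so it is
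Cohen--Macaulay by \cite{Hoc72}. It is finite over the subalgebra generated by $R_1$. By Noether normalization, a
general $(n+1)$-tuple in $R_1$ is a homogeneous system of parameters, and a Cohen--Macaulay graded algebra is free
over the polynomial ring generated by such a system. The rank is read off from $\dim R_d\sim|K|\,d^n$.

\begin{lem}\label{lem:lattice}
Suppose that $K$ is an $n$-dimensional polytope whose vertices and marked points lie in $\Z^n$, and let
$\Delta=\conv\{e_1,\dots,e_n,0\}$. For every finite set $M\subset\Omega\cap\Z^{n+1}$,
\[
\#(K_M\cap\Z^n)\le n!\,|K|\cdot\#(\Delta_M\cap\Z^n).
\]
\end{lem}

\begin{proof}
Choose an integer $N\geq 0$ with $N\ge s_i$ for all $s\in M$ and all $i$. For $f\in R_1^{\,n+1}$, write
$f^{N-s}=\prod_if_i^{N-s_i}$, and consider the vector space
\[
W(f)=\sum_{s\in M}f^{N-s}R_{\bar s}\ \subset\ R_{(n+1)N}.
\]
First take $f_i=X^{a_i}T$. Then $f^{N-s}R_{\bar s}$ is spanned by the monomials $X^zT^{(n+1)N}$, where $z$ runs over the
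lattice points of
\[
\bar sK+\sum_i(N-s_i)a_i=K_s+N\sum_ia_i .
\]
For this choice of $f$, therefore,
\begin{equation}\label{eq:count}
\dim W(f)=\#(K_M\cap\Z^n).
\end{equation}

For arbitrary $f$, the space $W(f)$ is the image of a linear map from $\bigoplus_{s\in M}R_{\bar s}$ to $R_{(n+1)N}$
whose matrix depends polynomially on $f$. Its dimension is thus maximal on a nonempty Zariski open set. Any two
such sets meet, so we may fix an $f$ that maximizes $\dim W(f)$ and satisfies the conclusion of
Theorem~\ref{thm:hochster}. Let $S=\CC[f_1,\dots,f_{n+1}]$, with graded pieces $S_d$ and with $S_d=0$ for $d<0$.
Let $g_1,\dots,g_e$ be a homogeneous basis of $R$ over $S$, where $e=n!\,|K|$, and let $d_j\ge0$ be the degree
of $g_j$. Then
\[
W(f)=\sum_{j=1}^eg_jW_j,\qquad W_j=\sum_{s\in M}f^{N-s}S_{\bar s-d_j}.
\]
Multiplication by $f_1^{d_j}$ maps $W_j$ injectively into
\[
W_*=\sum_{s\in M}f^{N-s}S_{\bar s}.
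\]
Hence $\dim W(f)\le e\dim W_*$.

The Ehrhart ring of $\Delta$ is the polynomial ring in the monomials $X_1T,\dots,X_nT,T$ of its vertices.
Sending these to $f_1,\dots,f_{n+1}$ identifies it with $S$. So \eqref{eq:count}, applied to $\Delta$, gives
$\dim W_*=\#(\Delta_M\cap\Z^n)$. On the other hand, \eqref{eq:count} and the maximality of $\dim W(f)$ give
$\#(K_M\cap\Z^n)\le\dim W(f)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We take $\Delta$ as in Lemma~\ref{lem:lattice}, so that $|\Delta|=1/n!$.

Suppose first that the data satisfy the hypotheses of that lemma. Apply it to $kM$ for a positive integer $k$,
and note that $K_{kM}=kK_M$ and $\Delta_{kM}=k\Delta_M$. Both $K_M$ and $\Delta_M$ are finite unions of polytopes.
Dividing by $k^n$ and letting $k\to\infty$ gives $|K_M|\le n!\,|K|\,|\Delta_M|$, as required.

This inequality is invariant under dilation of $K$ together with its marked points, and under dilation of $M$.
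It therefore holds for rational polytopes, rational marked points and finite sets $M$ of rational points.
When compact convex sets converge in the Hausdorff metric, their indicator functions converge in $L^1$.
Approximating $K$, the marked points and the elements of $M$ by rational data, we obtain the inequality for every
marked convex body and every finite $M\subset\Omega$.

Finally, let $M$ be compact. Let $M_k$ be the finite set obtained by rounding each coordinate of each element of
$M$ up to a multiple of $1/k$. By \eqref{eq:mono},
\[
K_M\subset K_{M_k},\qquad \Delta_{M_k}\subset\Delta_M+\tfrac1k\,\Delta_{(1,\dots,1)} .
\]
The sets $\Delta_M+\frac1k\Delta_{(1,\dots,1)}$ decrease to the compact set $\Delta_M$. Applying the finite case to $M_k$
and letting $k\to\infty$ completes the proof.
\end{proof}

\begin{rem}
The algebraic ingredients are classical. Kouchnirenko \cite{Kou76} used Hochster's theorem to relate volumes of
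polytopes to generic systems of polynomials. The fact that generic forms generate the largest ideal in each degree
is basic to the study of their Hilbert series; see Fr\"oberg \cite{Fro85}. Another extremal property of the
simplex with an algebraic origin is the B\'ezout inequality for mixed volumes of Soprunov and Zvavitch \cite{SZ16}.
\end{rem}

\section{Conclusion}
\label{sec:concl}

We now return to Firey sums. The comparison principle gives the optimal constant for several translates, after
which we list some further consequences of Sections~\ref{sec:two} and~\ref{sec:gen}.

\begin{thm}\label{thm:many}
Let $K\subset\R^n$ be a convex body, let $2\le m\le n+1$, and let $a_1,\dots,a_m\in K$. Then
\[
|(K-a_1)\oplus_p\cdots\oplus_p(K-a_m)|\le C_{n,m,p}\,|K|,
\]
where
\[
C_{n,m,p}=\sum_{k=1}^{\min(m,n)}\binom mk\frac{n!}{(n-k)!}\int_{B_k}(s_1+\dots+s_k)^{n-k}\,ds .
\]
Equality holds when $K$ is a simplex and $a_1,\dots,a_m$ are distinct vertices of it.
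\end{thm}

\begin{proof}
Choose the remaining marked points arbitrarily, and put $M=B_m\times\{0\}\subset\R^{n+1}$. By \eqref{eq:union}, the
Firey sum is $K_M$. In view of Theorem~\ref{thm:compare}, it remains to check that $|\Delta_M|/|\Delta|=C_{n,m,p}$.

Realize $\Delta$ as the convex hull of the standard basis of $\R^{n+1}$. Measure volume in hyperplanes parallel to
$\Delta$ by deleting one coordinate. The choice of coordinate does not matter, and $|\Delta|=1/n!$. We have
$\Delta_s=\{z:\bar z=0,\ z\ge-s\}$, and hence
\[
\Delta_M=\{z\in\R^{n+1}:\ \bar z=0,\ z_-\in M\}.
\]
Split this set according to the set $I\subset\{1,\dots,m\}$ of indices at which $z$ is negative. Unless $z=0$, the
cardinality $k$ of $I$ satisfies $1\le k\le n$. Once the coordinates in $I$ are fixed to be $-s$ with $s\in B_k$,
the other $n+1-k$ coordinates are nonnegative with sum $s_1+\dots+s_k$. They fill a simplex of measure
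$(s_1+\dots+s_k)^{n-k}/(n-k)!$. Integrating over $s$ and summing over $I$ gives the stated constant.
\end{proof}

\begin{rem}
For $m=2$, the binomial theorem and Dirichlet's integral give
\[
C_{n,2,p}=2+\sum_{j=1}^{n-1}\binom nj\,j(n-j)\int_{B_2}s^{j-1}t^{n-j-1}\,ds\,dt=C_{n,p}.
\]
This is the second proof of \eqref{eq:main}. For $p=\infty$ the constant is $\binom{n+m-1}{n}$. We have not
determined all cases of equality for $m\ge3$, nor the optimal constant for $m>n+1$.
\end{rem}

The bound in Theorem~\ref{thm:main} improves as the origin moves towards the center of the body.

\begin{cor}
Let $K=c+L$, where $L=-L$ is a convex body with norm $\|\cdot\|_L$, and suppose that $\lambda=\|c\|_L\le1$. Then
\[
|K\oplus_p(-K)|\le\big((1-\lambda)\,2^{n/p}+\lambda\,C_{n,p}\big)\,|K| .
\]
\end{cor}

\begin{proof}
If $\lambda>0$, the points $c\pm c/\lambda$ lie in $K$, and Lemma~\ref{lem:spindle} gives
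\[
\tau(K;0,2c)=\lambda\,\tau(K;c-c/\lambda,c+c/\lambda)\le\lambda|K| .
\]
The resulting bound also holds for $\lambda=0$. Now apply \eqref{eq:two} with $a=0$ and $b=2c$.
\end{proof}

Since Theorem~\ref{thm:main} holds in every dimension, it passes to the intrinsic volumes $V_k$.

\begin{cor}
Let $K\subset\R^n$ be a centrally symmetric convex body containing the origin. For $1\le k\le n$,
\[
V_k\big(K\oplus_p(-K)\big)\le C_{k,p}\,V_k(K),
\]
and the constant is optimal.
\end{cor}

\begin{proof}
By Kubota's formula, $V_k$ is a constant multiple of the mean volume of the orthogonal projections onto
$k$-dimensional subspaces. Projections preserve central symmetry, and they commute with $\oplus_p$ by \eqref{eq:union}.
For $k\ge2$ we apply Theorem~\ref{thm:main} to each projection. For $k=1$ we have $C_{1,p}=2$, and an interval
$J=[-\alpha,\beta]$ containing $0$ satisfies $|J\oplus_p(-J)|=2\|(\alpha,\beta)\|_p\le2|J|$. The boxes
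$[0,1]^k\times[0,\varepsilon]^{n-k}$ with $\varepsilon\to0$ show that the constant is optimal.
\end{proof}

Our last consequence is the case of Theorem~\ref{thm:compare} in which all the homothets are translates.

\begin{cor}\label{cor:sumset}
If a convex body $K\subset\R^n$ contains an $n$-dimensional simplex $\Delta$, then for every compact set $E\subset\R^n$,
\[
\frac{|E+K|}{|K|}\le\frac{|E+\Delta|}{|\Delta|}.
\]
\end{cor}

\begin{proof}
Mark $K$ by the vertices $a_i$ of $\Delta$, and let $M=\{s:\bar s=1,\ -\sum_is_ia_i\in E\}$. Since the $a_i$ are
affinely independent, $M$ is compact, $K_M=E+K$ and $\Delta_M=E+\Delta$.
\end{proof}

Taking $K=\Delta+L$, where $L$ is a compact convex set translated so as to contain the origin, we get
\[
|\Delta|\,|\Delta+E+L|\le|\Delta+E|\,|\Delta+L| .
\]
Inequalities of this Pl\"unnecke--Ruzsa type for convex bodies were studied by Fradelizi, Madiman and Zvavitch
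\cite{FMZ24}, who treated the simplex in low dimensions and showed that an arbitrary body in place of $\Delta$ requires a
constant that grows with $n$. For a simplex, Corollary~\ref{cor:sumset} gives the constant $1$ in every dimension.

\end{document}
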